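\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[matrix,arrow]{xy}

\renewcommand{\theenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\widetilde}

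\begin{document}

\title{Pushouts of stacks along \'etale and smooth morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydh proved that an \'etale morphism and an open immersion of algebraic stacks
have a pushout. We relax each of the two hypotheses. Any two \'etale morphisms
of quasi-separated stacks in characteristic zero have a pushout, and so do any
two representable \'etale morphisms in any characteristic. In positive
characteristic we find two \'etale morphisms with no pushout. We then consider
an open immersion with complement of depth at least two and the restriction of
a smooth morphism. In characteristic zero, their pushout exists exactly when
the fibers along the boundary have finite fundamental groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $a\colon X_0\to X_1$ and $b\colon X_0\to X_2$ be morphisms of algebraic
stacks. When $a$ is an open immersion and $b$ is \'etale,
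Rydh~\cite[Thms.~A--C]{Ryd} proved the following.
\begin{enumerate}
\item The pushout $X$ exists in the $2$-category of algebraic stacks.
\item It can be recognized: it is any stack containing $X_2$ as an open
substack with preimage $X_0$, such that $X_1\to X$ is an \'etale neighborhood
of the complement.
\item Sheaves on $X$ are obtained by gluing sheaves on $X_1$ and $X_2$.
\end{enumerate}
In this paper we ask what remains true if $a$ is only \'etale, or if $b$ is only
smooth. In both cases there is an obstruction. In the first it comes from
automorphisms, and in the second from fundamental groups.

We follow the conventions of~\cite{Ryd}. Algebraic stacks satisfy no separation
axioms and \'etale morphisms need not be representable. Squares and pushouts are
understood in the $2$-categorical sense. A geometric point is a morphism from
$\Spec k$ with $k$ algebraically closed.

Suppose that $a$ and $b$ are \'etale. We call the pair $(a,b)$ \emph{tame} if
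two conditions hold. First, the stabilizer of every geometric point of every
$X_i$ is a group scheme of finite type whose number of components is invertible
in $k$. Second, the maps on stabilizers induced by $a$ and $b$ have kernels of
order invertible in $k$. Stacks with linearly reductive stabilizers give
examples.

\begin{theoremalpha}[Existence of \'etale pushouts]\label{T:A}
Let $a\colon X_0\to X_1$ and $b\colon X_0\to X_2$ be \'etale morphisms of
algebraic stacks. Assume one of the following.
\begin{enumerate}
\item\label{A:zero} The $X_i$ are quasi-separated stacks over $\Q$.
\item\label{A:tame} The pair $(a,b)$ is tame.
\item\label{A:repr} Both $a$ and $b$ are representable.
\item\label{A:old} The morphism $a$ is an open immersion, or the $X_i$ are
Deligne--Mumford.
\end{enumerate}
Then the pushout $X$ exists in the $2$-category of algebraic stacks, and
$X_1\amalg X_2\to X$ is \'etale and surjective.
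\end{theoremalpha}

The cases in~\ref{A:old} were known. All four cases follow from one necessary
and sufficient condition, Proposition~\ref{P:criterion}. That condition also
gives the next theorem, which has no hypotheses on the stacks.

\begin{theoremalpha}[Recognition and descent]\label{T:B}
Let $a$ and $b$ be \'etale morphisms in a commutative square of algebraic stacks
\[
\xymatrix{X_0\ar[r]^a\ar[d]_b & X_1\ar[d]\\ X_2\ar[r] & Y.}
\]
\begin{enumerate}
\item If the morphisms $X_i\to Y$ have unramified diagonals, then the conclusion
of Theorem~\ref{T:A} holds.
\item Suppose that the $X_i\to Y$ are \'etale. Then the square is a pushout if
and only if $Y(k)=X_1(k)\amalg_{X_0(k)}X_2(k)$ for every algebraically closed
field $k$. In this case it remains a pushout after any base change, and
\[
F(Y)\to F(X_1)\times_{F(X_0)}F(X_2)
\]
is an equivalence for every stack of categories $F$ on the big \'etale site, for
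instance the stack of quasi-coherent sheaves.
\end{enumerate}
\end{theoremalpha}

One would like to drop the list of hypotheses in Theorem~\ref{T:A}. This is
impossible, even if we no longer ask that $X_i\to X$ be \'etale.

\begin{theoremalpha}[Non-existence]\label{T:C}
Over every algebraically closed field of positive characteristic there are
stacks $X_i$ of finite type with affine diagonal, a finite \'etale morphism
$X_0\to X_1$ and a proper \'etale morphism $X_0\to X_2$ that have no pushout in
the $2$-category of algebraic stacks.
\end{theoremalpha}

We now keep the open immersion and let the other morphism be smooth. An open
immersion $j'\colon U'\to X'$ of locally noetherian stacks is \emph{big} if
$\sO_{X'}=j'_*\sO_{U'}$. For normal $X'$ this means that the complement has
codimension at least two. Given a smooth morphism $f\colon X'\to X$, a
\emph{boundary leaf} is a connected component of a geometric fiber of $f$ that
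does not meet $U'$. Fundamental groups are always the profinite \'etale ones.

\begin{theoremalpha}[Smooth pushouts]\label{T:D}
Let $f\colon X'\to X$ be a smooth morphism of algebraic stacks of finite
presentation over an excellent affine scheme $S$. Let $U\subseteq X$ be open and
let $U'\subseteq f^{-1}(U)$ be open and big in $X'$. Consider the diagram
$U\leftarrow U'\to X'$.
\begin{enumerate}
\item\label{D:sep} There is an algebraic stack $X^c$, \'etale over $X$, that has
the universal property of the pushout for all targets with separated diagonal.
\item\label{D:sc} If all boundary leaves are simply connected, then $X^c$ is the
pushout in the $2$-category of all algebraic stacks.
\item\label{D:iff} Let $S$ be a $\Q$-scheme. Then the pushout exists in the
$2$-category of algebraic stacks if and only if every boundary leaf has finite
fundamental group.
\end{enumerate}
Whenever the pushout $P$ exists, $P\to X$ is \'etale, $U\to P$ is an open
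immersion and $X'\to P$ is smooth.
\end{theoremalpha}

For example, let $n\geq2$ and consider
$\mathbb{P}^{n-1}\leftarrow\mathbb{A}^n\setminus0\to\mathbb{A}^n$ over $\Q$. Its
pushout among stacks with separated diagonal is $[\mathbb{A}^n/\mathbb{G}_m]$,
but it has no pushout among all algebraic stacks.

Bigness cannot be omitted (Proposition~\ref{P:divisor}). The assumption that
$U'\to U$ extends to some smooth $f$ is necessary for a pushout of the kind
described. In positive characteristic we only obtain the sufficient
condition~\ref{D:sc}. We do not treat flat morphisms that are not smooth,
cf.\ \cite[Rem.~1.4]{Ryd}.

For Deligne--Mumford stacks, the existence of \'etale colimits is known from
topos theory~\cite[\S2.3]{Lur}. Theorem~\ref{T:C} shows that Artin stacks behave
differently. Work following~\cite{Ryd} has extended the d\'evissage~\cite{HR1},
treated flat neighborhoods in a given stack~\cite{HR2}, \cite[App.~A]{HFIS}, and
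constructed pushouts of closed immersions along affine
morphisms~\cite{AHHLR}. In these pushouts one morphism is an immersion, and the
other is an isomorphism away from it. As far as we know, Rydh's theorem has
remained the general existence result for \'etale morphisms of Artin stacks.

Theorem~\ref{T:D} is analogous to Lie's first and second theorems for Lie
groupoids~\cite{MM}. For targets with affine diagonal, the universal property is
essentially Hartogs's theorem, cf.\ \cite[Lem.~4.3]{DI}. For general targets we
use N\'eron--Popescu desingularization, as was done for flat neighborhoods
in~\cite{MB,HR2}. The \'etale factorizations of Section~\ref{S:leaves} are
related to the fundamental pro-groupoid of~\cite{HOR}.

\subsection*{Outline}
Sections~\ref{S:stalks}, \ref{S:existence} and~\ref{S:counter} contain the
proofs of Theorems~\ref{T:B}, \ref{T:A} and~\ref{T:C}.
Section~\ref{S:sections} proves a Hartogs theorem for sections of algebraic
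spaces. We use it in Section~\ref{S:extensions} to obtain universal properties,
and deduce Theorem~\ref{T:D} in Section~\ref{S:leaves}.
Appendix~\ref{A:lemmas} collects three facts about smooth morphisms.

\section{Stalks of \'etale pushouts}\label{S:stalks}

In this section we decide when the pushout of two \'etale morphisms, formed
among all stacks, is algebraic and receives \'etale morphisms from the $X_i$.

\begin{notation}
A \emph{pointed scheme} is a scheme $T$ with a geometric point
$t\colon\Spec k\to T$. The stalk $F_t$ of a stack $F$ is the filtered colimit of
the groupoids $F(T')$ over the \'etale neighborhoods $T'$ of $t$. It maps to
$F(k)$. Stalks commute with fiber products and are unchanged by stackification.
The stalks at all pointed schemes detect equivalences.

Fix \'etale morphisms $a\colon X_0\to X_1$ and $b\colon X_0\to X_2$ of algebraic
stacks. Let $X$ be the stackification of
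$T\mapsto X_1(T)\amalg_{X_0(T)}X_2(T)$. It is the pushout among all stacks, and
\[
X_t=X_{1,t}\amalg_{X_{0,t}}X_{2,t},\qquad X(k)=X_1(k)\amalg_{X_0(k)}X_2(k).
\]
\end{notation}

The first lemma is a variant of Artin's description of the espace \'etal\'e,
cf.\ \cite[V.1]{Mil}.

\begin{lemma}\label{L:etale}
For a morphism of stacks $F\to G$ the following are equivalent.
\begin{enumerate}
\item For every scheme $T\to G$, the stack $F\times_GT$ is algebraic and \'etale
over $T$.
\item For every pointed scheme, $F_t\to G_t\times_{G(k)}F(k)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $E=F\times_GT$ as a stack on $T$-schemes. Condition (ii) says that, for
all $T\to G$, the functor $E_{t'}\to E(k)$ is an equivalence for every pointed
$T$-scheme $(T',t')$. This holds if $E$ is algebraic and \'etale over $T$.

Conversely, assume that it holds. Present the restriction of $E$ to the small
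\'etale site of $T$ by a groupoid of sheaves, and take espaces \'etal\'es. The
quotient is an algebraic stack $E^0$, \'etale over $T$, with a morphism
$E^0\to E$ that is an equivalence on the small site. Let $t$ be the image of
$t'$ in $T$. Then
\[
E^0_{t'}\simeq E^0(k)\simeq E^0_t\simeq E_t\simeq E(k)\simeq E_{t'}.
\]
So $E^0\to E$ is an equivalence on all stalks.
\end{proof}

\begin{lemma}\label{L:groupoids}
Consider a diagram of groupoids with cartesian squares
\[
\xymatrix{\cG_1\ar[d]&\cG_0\ar[l]\ar[r]\ar[d]&\cG_2\ar[d]\\
\cH_1&\cH_0\ar[l]\ar[r]&\cH_2.}
\]
Let $\cG$ and $\cH$ be the pushouts of the rows. Then
$\cG_i\to\cG\times_\cH\cH_i$ is full and essentially surjective.
\end{lemma}
\begin{proof}
Regard groupoids as homotopy types, and let $\cG^h$ and $\cH^h$ be the homotopy
pushouts. Their fundamental groupoids are $\cG$ and $\cH$, so $\cG^h\to\cG$ and
$\cH^h\to\cH$ have simply connected homotopy fibers. Over each point of $\cG$,
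the map
\[
c\colon\cG^h\to\cG\times_\cH\cH^h
\]
is therefore a map between simply connected spaces. Hence the homotopy fibers of
$c$ are non-empty and connected. Mather's cube theorem~\cite{Mat} says that
$\cG_i\simeq\cG^h\times_{\cH^h}\cH_i$. So the functor in the lemma is a base
change of $c$. A functor of groupoids with non-empty connected homotopy fibers
is full and essentially surjective.
\end{proof}

\begin{proposition}\label{P:criterion}
The following are equivalent.
\begin{enumerate}
\item\label{C:alg} The stack $X$ is algebraic and $X_1\amalg X_2\to X$ is
\'etale and surjective.
\item\label{C:cone} There is a morphism from $X$ to an algebraic stack $Y$ such
that $X_1\to Y$ and $X_2\to Y$ have unramified diagonals.
\item\label{C:aut} For every pointed scheme and $i=1,2$, an automorphism in
$X_{i,t}$ that becomes trivial both in $X_i(k)$ and in $X_t$ is trivial.
\end{enumerate}
\end{proposition}
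\begin{proof}
For \ref{C:alg}$\implies$\ref{C:cone}, take $Y=X$. Assume~\ref{C:cone}. An
automorphism as in~\ref{C:aut} is a section of the inertia of $X_i\to Y$, which
is unramified. It is trivial at $t$, hence near $t$.

Assume~\ref{C:aut}. As $a$ and $b$ are \'etale, Lemma~\ref{L:etale} shows that
Lemma~\ref{L:groupoids} applies to $\cG_i=X_{i,t}$ and $\cH_i=X_i(k)$. Thus
$X_{i,t}\to X_t\times_{X(k)}X_i(k)$ is full and essentially surjective, and it
is faithful by~\ref{C:aut}. By Lemma~\ref{L:etale}, the stack $X_i\times_XT$ is
algebraic and \'etale over $T$ for every scheme $T\to X$.

Let $V\to X_1\amalg X_2$ be a smooth presentation. Then $V\times_XT$ is an
algebraic stack, smooth over $T$. Its objects have no non-trivial
automorphisms, so it is an algebraic space. It surjects onto $T$ because
$X_1\amalg X_2\to X$ is an epimorphism of stacks. Hence $V\to X$ is a smooth
presentation.
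\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Part (i) follows from Proposition~\ref{P:criterion}. In part (ii), $X$ is thus
the pushout among algebraic stacks, and $X\to Y$ is \'etale. An \'etale morphism
is an isomorphism exactly when it is an equivalence on geometric
points~\cite[Lem.~2.1]{Ryd}. This gives the criterion.

When it holds, $Y$ is the pushout among all stacks. Such pushouts are stable
under base change, and $\Hom(-,F)$ turns them into fiber products for every
stack of groupoids $F$. For a stack of categories, apply this to its groupoid of
objects and its groupoid of arrows.
\end{proof}

\section{Existence of \'etale pushouts}\label{S:existence}

We now verify condition~\ref{C:aut} of Proposition~\ref{P:criterion} in the
cases of Theorem~\ref{T:A}. In the tame case, the point is that every
automorphism killed in the pushout has finite order.

\begin{lemma}\label{L:torsion}
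Let $(T,t)$ be a pointed scheme and let $G$ be a group algebraic space, locally
of finite type over $T$. Let $g\in G(T)$ satisfy $g(t)=1$ and $g^n=1$, with $n$
invertible in $k$. Then $g=1$ near $t$.
\end{lemma}
\begin{proof}
The equalizer $M\to T$ of $g$ and $1$ is a monomorphism, locally of finite
presentation. After passing to an affine \'etale neighborhood of $t$, we may
assume that $n$ is invertible and that an open neighborhood of $t$ in $M$ is a
closed subscheme $V(J)$ of $T$, with $J$ finitely generated. The kernel of
$G(V(J^2))\to G(V(J))$ is the module $\Hom(1^*\Omega_{G/T},J/J^2)$, which has no
$n$-torsion. So $g=1$ on $V(J^2)$. It follows that $J=J^2$, and $J$ vanishes
near $t$ by Nakayama's lemma.
\end{proof}

We also use that the vertex groups of a graph of groups inject into its
fundamental group~\cite[I.5.2]{Ser}. For groupoids this reads as follows.
\begin{itemize}
\item[$(*)$] If $\cG_0\to\cG_1$ and $\cG_0\to\cG_2$ are faithful, then so are the
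functors $\cG_i\to\cG_1\amalg_{\cG_0}\cG_2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Fix a pointed scheme $(T,t)$ and put $\cG_i=X_{i,t}$ and $\cG=X_t$.

In case~\ref{A:repr}, the functors $\cG_i\to\cG$ are faithful by $(*)$. If the
$X_i$ are Deligne--Mumford, then $\cG_i\to X_i(k)$ is faithful. If $a$ is an
open immersion, then $\cG=\cG_2\amalg(\cG_1\setminus\cG_0)$. A non-trivial
automorphism that is killed in $\cG$ then lies in the inertia of the \'etale
morphism $b$, so it is non-trivial at $t$. This settles~\ref{A:repr}
and~\ref{A:old}.

The stabilizers of a quasi-separated stack are group schemes of finite type.
So~\ref{A:zero} is a special case of~\ref{A:tame}, which we now assume.

For an object $x$ of $\cG_i$, let $A_x$ be its automorphism group, let $G_x$ be
the stabilizer of its image in $X_i(k)$, and let $\rho\colon A_x\to G_x(k)$ be
the natural map. Define normal subgroups of $A_x$ by
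\begin{align*}
A_x^0&=\rho^{-1}\bigl(G_x^0(k)\bigr),\\
Z_x&=\{g\in A_x: \text{$g$ centralizes $A_x^0$ and $\rho(g)$ centralizes
$G_x^0(k)$}\}.
\end{align*}
The center of $Z_x$ contains $Z_x\cap A_x^0$, so its index $n$ is finite and
invertible in $k$. By Schur's theorem~\cite[10.1.4]{Rob}, the commutator
subgroup of $Z_x$ has exponent dividing $n$. Hence the elements of $Z_x$ whose
order is finite and invertible in $k$ form a subgroup $C_x$: it is the preimage
of the corresponding subgroup of the abelianization. The groups $C_x$ are
preserved by all isomorphisms in $\cG_i$, so there are quotient groupoids
$\cG_i/C$.

Let $x\in\cG_0$, let $y$ be $a(x)$ or $b(x)$, and let $\varphi\colon A_x\to A_y$
be the induced map. We claim that $\varphi^{-1}(C_y)=C_x$. By
Lemma~\ref{L:etale},
\[
A_x=A_y\times_{G_y(k)}G_x(k).
\]
The homomorphism $G_x\to G_y$ is \'etale, so $G_x^0(k)\to G_y^0(k)$ and
$A_x^0\to A_y^0$ are surjective. Thus $\varphi(Z_x)\subseteq Z_y$. Moreover,
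$\rho$ identifies $\ker\varphi$ with the finite kernel $K$ of $G_x\to G_y$.

Suppose conversely that $\varphi(g)\in Z_y$. The commutator with $\rho(g)$ maps
the connected variety $(G_x^0)_{\mathrm{red}}$ into $K$, so it is trivial. For
$h\in A_x^0$, the commutator $[g,h]$ then lies in
$\ker\varphi\cap\ker\rho=1$. Hence $\varphi^{-1}(Z_y)=Z_x$. As $|K|$ is
invertible in $k$, the claim follows.

By the claim, $a$ and $b$ induce faithful functors $\cG_0/C\to\cG_i/C$. Their
pushout receives a functor from $\cG$. So $(*)$ shows that an automorphism of
$x\in\cG_i$ that is killed in $\cG$ belongs to $C_x$. If it is also trivial at
$t$, it is trivial by Lemma~\ref{L:torsion}.
\end{proof}

\begin{remark}
In case~\ref{A:repr}, the proof shows that $X_i\to X$ is representable. Unlike
in~\cite{Ryd}, the square need not be cartesian, and $X$ need not be
quasi-separated even if the $X_i$ are noetherian. If $X_1$ and $X_2$ are points
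and $X_0$ consists of two points, then $X=\B\Z$.
\end{remark}

\section{A counterexample in positive characteristic}\label{S:counter}

In characteristic $p$, finite \'etale subgroups of $\mathbb{G}_a$ can generate
sections that meet the zero section to arbitrarily high order. We use this to
prove Theorem~\ref{T:C}.

\begin{proof}[Proof of Theorem~\ref{T:C}]
Let $T=\Spec k[u,v,(1+u)^{-1}]/(uv)$ and $G=\mathbb{G}_{a,T}$. Consider the
endomorphisms
\[
\mu(x)=(1+u)x,\qquad\wp(x)=x^p-x,\qquad h_n(x)=vx^{p^n}\quad(n\geq0)
\]
of $G$. Put $X_1=X_2=\B G$ and $X_0=\B G\amalg\B G$, with
$a=(\mathrm{id},\B\mu)$ and $b=(\B\wp,\B\wp)$. Then $a$ is finite \'etale. Since
$\B\wp$ is a $\Z/p\Z$-gerbe, $b$ is proper and \'etale. As $uv=0$, we have
$h_n\wp\mu=h_n\wp$. So the morphisms $\B(h_n\wp)\colon X_1\to\B G$ and
$\B h_n\colon X_2\to\B G$ agree on $X_0$.

Suppose that there is a pushout $P$. Let $Q$ be the automorphism group of
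$T\to X_1\to P$. It is a group algebraic space, locally of finite type over $T$.
There is a homomorphism $q\colon G\to Q$, and the universal property gives
homomorphisms $r_n\colon Q\to G$ with $r_nq=h_n\wp$.

The commutativity of the square on the two copies of $\B G$ shows that $\ker q$
contains $\ker\wp$ and equals $\ker(q\mu)$. Hence $\ker q$ contains the sections
$(1+u)^m$, and therefore the sections $u^m$, for all $m\geq1$.

Let $O=k[[u,v]]/(uv)$. The complete local ring of $Q$ at the unit over the
origin is a quotient of some $O[[y_1,\dots,y_d]]$, where the $y_i$ vanish on the
unit section. The series $f_i=q^*y_i\in O[[x]]$ vanish at $x=u^m$ for all
$m\geq1$. By Weierstrass preparation, a non-zero element of $k[[u]][[x]]$ has
only finitely many zeros in $uk[[u]]$. Thus $f_i\in vO[[x]]$.

Since $r_nq=h_n\wp$, the element $v(x^p-x)^{p^n}$ is a power series in the
$f_i$, with coefficients in $O$ and no constant term. Its class in
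\[
vO[[x]]/v^2O[[x]]\cong k[[x]]
\]
therefore lies in the $k$-span of the classes of $f_1,\dots,f_d$. This is
impossible, because the series $(x^p-x)^{p^n}$, $n\geq0$, are linearly
independent.
\end{proof}

\begin{remark}
Quasi-separatedness is needed in Theorem~\ref{T:A}\ref{A:zero}. Repeat the
construction in characteristic zero, with $\wp$ replaced by $G\to G/\Z$. The
automorphism $u$ is trivial at the origin and is killed in $X$, but its germ is
non-trivial. By Proposition~\ref{P:criterion}, the diagram cannot be completed
to any square of \'etale morphisms.
\end{remark}

\section{Extension of sections}\label{S:sections}

We turn to Theorem~\ref{T:D}. In this section all algebraic spaces are locally
of finite type over the excellent affine scheme $S$, and ``dense'' means
schematically dense. Dense and big open subspaces are stable under flat
pull-back and finite intersections.

Fix a morphism $I\to W$, an \'etale morphism $E\to W$ and a monomorphism
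$E\to I$ over $W$. We do not assume that $I$ is separated.

\begin{lemma}\label{L:hartogs}
Let $W\to B$ be smooth with a section $e$, let $B^\circ\subseteq B$ be a dense
open subspace, and let $\alpha\colon B\to I$ be a lift of $e$ whose restriction
to $B^\circ$ factors through $E$. Consider germs of sections of $I$, on \'etale
neighborhoods of $e$, that restrict to $\alpha$ and factor through $E$ near
$e(B^\circ)$.
\begin{enumerate}
\item There is at most one such germ.
\item If $B^\circ$ is big, there is exactly one.
\end{enumerate}
\end{lemma}
\begin{proof}
Uniqueness is \'etale-local on $B$, and given uniqueness so is existence. We may
thus assume that $B$ and $W$ are affine and that $\alpha$ lifts to an affine
scheme $I_1$, \'etale over $I$. A germ extending $\alpha$ lifts uniquely to a
germ extending this lift. Replacing $I$ by $I_1$ and $E$ by $E\times_II_1$, we
may assume that $I$ is affine.

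(i) Shrink $W$ so that both sections are defined on $W$ and $W\to B$ has
geometrically irreducible fibers (Lemma~\ref{L:pi0}). As $E$ is \'etale over
$W$, the sections agree on an open neighborhood of $e(B^\circ)$. This
neighborhood contains the generic points of the fibers over the associated
points of $B$, so it is dense. As $I$ is affine, the sections are equal.

(ii) Let $W_n$ be the $n$th infinitesimal neighborhood of $e$. It is finite and
flat over $B$, so $W_n^\circ=W_n\times_BB^\circ$ is big in $W_n$. The morphism
$B^\circ\to E$ extends uniquely to a $W$-morphism $W_n^\circ\to E$. Since $I$ is
affine, $W_n^\circ\to I$ extends uniquely to $W_n$. We obtain a $W$-morphism
\[
\widehat W=\Spec\bigl(\varprojlim\Gamma(W_n,\sO)\bigr)\to I
\]
that extends $\alpha$.

The monomorphism $\widehat W\times_IE\to\widehat W$ is locally of finite type,
and every $W_n^\circ$ factors through it. At a point of $B^\circ$ it therefore
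induces a surjection of strictly local rings whose kernel lies in every power of
the ideal of $B$. The kernel is zero by Krull's theorem. So $\widehat W\to I$
factors through $E$ on an open neighborhood $\Omega$ of $B^\circ$.

Since $W$ is excellent, $\widehat W\to W$ is regular. By Popescu's
theorem~\cite[Tag 07GC]{SP}, $\widehat W$ is a filtered limit of smooth affine
$W$-schemes $W_\lambda$. For large $\lambda$, the morphism to $I$, the
quasi-compact open $\Omega$ and the factorization $\Omega\to E$ all descend to
$W_\lambda$. By smoothness, $B\to W_\lambda$ extends to a $W$-morphism
$W'\to W_\lambda$ on an \'etale neighborhood $W'$ of
$e$~\cite[Tag 07M7]{SP}. The composition $W'\to W_\lambda\to I$ is the required
germ.
\end{proof}

Let $H$ be the sheaf, on the small \'etale site of $W$, of those sections of $I$
that factor through $E$ on a dense open subspace. We regard $H$ as an algebraic
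space, \'etale over $W$. It contains $E$ as an open subspace and has an
evaluation morphism $\ev\colon H\to I$.

\begin{proposition}\label{P:H}
Let $B\to W$ be a morphism.
\begin{enumerate}
\item\label{H:smooth} If $B\to W$ is smooth, then $\ev$ identifies $\Hom_W(B,H)$
with the set of $W$-morphisms $B\to I$ that factor through $E$ on a dense open
subspace. In particular, $H$ commutes with smooth base change.
\item\label{H:big} Suppose that $B\to W$ is a morphism of smooth $T$-spaces for
some $T$. Let $\alpha\colon B\to I$ be a $W$-morphism that factors through $E$
on a big open subspace $B^\circ$. Then there is a unique $h\colon B\to H$ with
$\ev\circ h=\alpha$ and $h(B^\circ)\subseteq E$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Locally on $B$, a morphism to $H$ comes from a section of $I$ on an \'etale
$W$-scheme $N$, through a smooth morphism $B\to N$. Its evaluation thus factors
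through $E$ on a dense open subspace. Two sections on $N$ that agree on $B$
agree on the open image of $B$. This proves injectivity.

Let $\alpha\colon B\to I$ factor through $E$ on a dense open subspace $D$. Apply
Lemma~\ref{L:hartogs}(i) to $\mathrm{pr}_1\colon B\times_WB\to B$ and the
diagonal. It shows that $\alpha\,\mathrm{pr}_1=\alpha\,\mathrm{pr}_2$ on an open
neighborhood $N$ of the diagonal. Put $\overline B=\pi_0(B/W)$. The geometric
fibers of $B\to\overline B$ are irreducible. Hence the triples $(x,y,z)$ over
$\overline B$ with $(x,z)\in N$ and $(y,z)\in N$ form a smooth cover of
$B\times_{\overline B}B$. On this cover $\alpha(x)=\alpha(z)=\alpha(y)$, so
$\alpha$ descends to $\overline B$. There it factors through $E$ on the image of
$D$, which is dense. It thus defines a morphism $\overline B\to H$.

(ii) The projection $B\times_TW\to W$ is smooth, so by (i) we may replace $W$
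with $B\times_TW$. Then $B\to W$ is a section of a smooth morphism, and the
statement is Lemma~\ref{L:hartogs}.
\end{proof}

\section{Connected extensions}\label{S:extensions}

In this section we fix a big open immersion $U'\to X'$ and a smooth morphism
$f_U\colon U'\to U$ of algebraic stacks, locally of finite type over $S$. We
introduce the smooth counterpart of \'etale neighborhoods and prove its
universal property.

\begin{definition}
An \emph{extension} is a commutative square of algebraic stacks over $S$
\[
\xymatrix{U'\ar[r]\ar[d]_{f_U} & X'\ar[d]^f\\ U\ar[r]^j & X}
\]
with $j$ an open immersion and $f$ smooth. The geometric fibers of $f$ over
$X\setminus U$ are its \emph{boundary fibers}. The extension is \emph{connected}
if the boundary fibers are non-empty and connected, and $U'_x$ is dense in
$X'_x$ for every geometric point $x$ of $U$. Morphisms of extensions are
morphisms under the diagram $U\leftarrow U'\to X'$.
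\end{definition}

Equivalently, $X$ is connected if $\pi_0(X'/X)\to X$ is an \'etale neighborhood
of $X\setminus U$ that restricts to $\pi_0(U'/U)$ over $U$. Then
$X'\amalg U\to X$ is surjective, so $X$ is locally of finite type over $S$.

\begin{lemma}\label{L:hull}
Let $X'\to V$ be smooth and let $f_U(U')\to V$ be representable and \'etale,
with the two morphisms identified on $U'$. Then
$\overline U=\pi_0(U'/U)$ is open in $\overline V=\pi_0(X'/V)$, and
\[
V^c=\overline V\amalg_{\overline U}U
\]
is a connected extension. Its boundary fibers are the connected components of
geometric fibers of $X'\to V$ that do not meet $U'$.
\end{lemma}
\begin{proof}
We have $\overline U=\pi_0(U'/V)$. The morphism $\overline U\to\overline V$ is
\'etale. It is injective on the geometric fibers over $V$, because the fibers of
$X'\to\overline V$ are irreducible. So it is an open immersion.

By~\cite[Thm.~C]{Ryd}, the pushout $V^c$ exists, $U$ is open in $V^c$ with
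preimage $\overline U$, and $\overline V\to V^c$ is an \'etale neighborhood of
$V^c\setminus U$. This identifies the boundary fibers. A fiber of $X'\to V^c$
over $U$ is a disjoint union of fibers of $X'\to\overline V$ over $\overline U$.
Each of these is irreducible and meets $U'$.
\end{proof}

If $V$ is an extension, we obtain an \'etale morphism of extensions $V^c\to V$.

\begin{lemma}\label{L:fibers}
Let $\wt X\to X$ be an \'etale morphism of connected extensions and let $x$ be a
geometric point of $X$. If $x\in U$, then $\wt X_x=\Spec k$. Otherwise
$\wt X_x=\B\Gamma$ for a discrete group $\Gamma$, and the boundary fiber of
$\wt X$ above $x$ is a connected $\Gamma$-torsor over $X'_x$.
\end{lemma}
\begin{proof}
The stack $\wt X_x$ is a disjoint union of classifying stacks of discrete
groups, and it is covered by $X'_x$ and $U_x$. If $x\in U$, then $U_x=\Spec k$
is one of its components. The dense substack $U'_x$ maps to this component,
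hence so does $X'_x$. If $x\notin U$, then $\wt X_x$ is connected since $X'_x$
is. The torsor classified by $X'_x\to\B\Gamma$ is a boundary fiber of $\wt X$,
so it is connected.
\end{proof}

\begin{proposition}\label{P:universal}
Let $X$ be a connected extension, let $Y$ be any algebraic stack, and consider
\[
\Phi\colon\Hom(X,Y)\to\Hom(X',Y)\times_{\Hom(U',Y)}\Hom(U,Y).
\]
\begin{enumerate}
\item\label{U:ff} The functor $\Phi$ is fully faithful.
\item\label{U:lift} Every object of the target comes from a morphism
$\wt X\to Y$, for some \'etale morphism of connected extensions $\wt X\to X$.
\item\label{U:equiv} The functor $\Phi$ is an equivalence if $Y$ has separated
diagonal. It is an equivalence for all $Y$ if the boundary fibers of $X$ are of
finite presentation and simply connected.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $y_1,y_2\colon X\to Y$, and let $\alpha'$ and $\alpha_U$ be sections of
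$I=\Isom(y_1,y_2)$ over $X'$ and $U$ that agree on $U'$. \'Etale neighborhoods
are pushouts~\cite[Thm.~B]{Ryd}, so it suffices to show that $\alpha'$ descends
to $\pi_0(X'/X)$. This is smooth-local on $X$, and we may assume that $X$ is a
scheme.

Define $H$ as in Section~\ref{S:sections}, with $W=X$ and with $E=U$ embedded
by $\alpha_U$. Let $T\to X'$ be a smooth presentation.
Proposition~\ref{P:H}\ref{H:smooth}, applied to $T$ and $T\times_{X'}T$, shows
that $\alpha'$ lifts to $X'\to H$. This lift factors through $\pi_0(X'/X)$.

(ii) Let $y'\colon X'\to Y$ and $y_U\colon U\to Y$ be identified on $U'$. Choose
a smooth presentation $T\to X'$ and let $T^\circ$ be the preimage of $U'$.
Consider the groupoids
\[
G=T\times_{X'}T,\quad R=T\times_XT,\quad I=T\times_{X\times Y}T,\quad
E=T^\circ\times_UT^\circ.
\]
The morphism $I\to R$ is a pull-back of the diagonal of $Y$, so it is locally of
finite type. The space $E$ is a big open subspace of $R$. The morphisms $y'$ and
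$y_U$ give homomorphisms $\alpha\colon G\to I$ and $\psi\colon E\to I$ over $R$.
Over $T^\circ$, the first factors through the second. Let $H\to R$ be the
\'etale space associated with $\psi$ as in Section~\ref{S:sections}.

We make $H$ into a groupoid over $T$. Composition in $R$ makes $H\times_TH$
smooth over $R$. The product of the two evaluations agrees with $\psi$ on a
dense open subspace. So Proposition~\ref{P:H}\ref{H:smooth} gives a
multiplication on $H$, and in the same way an inversion.
Proposition~\ref{P:H}\ref{H:big} lifts the unit of $I$ to $1\colon T\to H$. In
each of the identities
\[
(hh')h''=h(h'h''),\qquad h\cdot1=h=1\cdot h,\qquad(hh^{-1})h'=h',
\]
the sides are morphisms from a smooth $R$-space to $H$ with the same evaluation.
They are therefore equal. Thus $H$ is a smooth groupoid, $\ev$ is a
homomorphism, and $E$ is an open subgroupoid of $H$.

Proposition~\ref{P:H}\ref{H:big} also lifts $\alpha$ to a morphism $G\to H$ that
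maps $G|_{T^\circ}$ into $E$. Its uniqueness statement, applied to $G\times_TG$,
shows that this lift is a homomorphism.

Put $V=[T/H]$. Evaluation gives a morphism $V\to X\times Y$, and $V\to X$ is
\'etale because $H\to R$ is. We also have a smooth morphism $X'=[T/G]\to V$ and
a representable \'etale morphism $f_U(U')=[T^\circ/E]\to V$. They agree on $U'$
and lift $(f,y')$ and $(j,y_U)$. Let $\wt X=V^c$ be as in Lemma~\ref{L:hull}.
The morphisms $\overline V\to X\times Y$ and $(j,y_U)$ glue to
$\wt X\to X\times Y$, whose first component is \'etale.

(iii) It suffices to show that $\wt X\to X$ is an isomorphism, that is, that the
groups $\Gamma$ of Lemma~\ref{L:fibers} are trivial. If $Y$ has separated
diagonal, then $I\to R$ is separated, so $H\to R$ is a monomorphism. Then
$V\to X$ and $\overline V\to X$ are representable, whence $\Gamma=1$. In the
second case, $\Gamma$ is finite by Lemma~\ref{L:finite}, and hence trivial.
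\end{proof}

\section{Fundamental groups of leaves}\label{S:leaves}

In this section we prove Theorem~\ref{T:D} and give examples. The remaining step
is to realize finite coverings of the leaves by \'etale stacks over $X$.

\begin{lemma}\label{L:direct-image}
Let $X$ be a quasi-separated algebraic stack over $\Q$, let $g\colon W\to X$ be
a morphism from an affine scheme, and let $\Gamma$ be a finite group. There is
an \'etale morphism $Y\to X$ such that, for every stack $B$ smooth over $X$, the
groupoid $\Hom_X(B,Y)$ is that of $\Gamma$-torsors on $W\times_XB$. This is
compatible with smooth pull-back in $B$.
\end{lemma}
\begin{proof}
For a scheme $B$ smooth over $X$, take the direct image of $\B\Gamma$ along
$W\times_XB\to B$ on the small \'etale sites. It is represented by an \'etale
algebraic stack $Y_B\to B$.

The morphism $g$ is quasi-compact and quasi-separated. For such morphisms,
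direct images of sheaves of sets commute with smooth base change, and in
characteristic zero so does $R^1$ of finite
groups~\cite[XVI, Cor.~1.2]{SGA4}. This extends to algebraic spaces by \'etale
descent. Hence $Y_{B'}=Y_B\times_BB'$ for every smooth $B'\to B$, and the $Y_B$
descend to the required stack $Y$.
\end{proof}

Suppose in addition that $X$ is a connected extension and that $g(W)$ is
disjoint from $U$. Then $Y|_U=U$. A $\Gamma$-torsor $C$ on $W\times_XX'$ gives a
smooth morphism $X'\to Y$, and thus an extension $Y_C$, \'etale over $X$. It has
the following property.
\begin{itemize}
\item[$(**)$] If an \'etale morphism of connected extensions $\wt X\to X$ factors
through $Y_C$, then for every geometric point $w$ of $W$ the torsor $C_w$
becomes trivial on the boundary fiber of $\wt X$ above $g(w)$.
\end{itemize}
Indeed, $C$ is then pulled back from $W\times_X\wt X$.

\begin{proof}[Proof of Theorem~\ref{T:D}]
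Let $X^c$ be the connected extension of Lemma~\ref{L:hull}. Its boundary fibers
are the boundary leaves, so \ref{D:sep} and~\ref{D:sc} follow from
Proposition~\ref{P:universal}. The stack $\pi_0(X'/X)$ is of finite presentation
over $S$, hence so is $X^c$ by~\cite[Thm.~C]{Ryd}. We may therefore assume that
$X=X^c$.

Suppose that a pushout $P$ exists. Proposition~\ref{P:universal}\ref{U:lift}
gives a connected extension $\wt X$, \'etale over $X$, and a morphism
$\wt X\to P$ under the diagram. The universal property gives $P\to\wt X$. These
are mutually inverse, by the universal property of $P$ and by
Proposition~\ref{P:universal}\ref{U:ff} for $\wt X$. This proves the last
assertion of the theorem.

It remains to prove~\ref{D:iff}, so let $S$ be a $\Q$-scheme. Suppose that $P$
exists and let $L=X'_x$ be a boundary leaf. By Lemmas~\ref{L:fibers}
and~\ref{L:finite}, the boundary fiber of $P$ above $x$ is a connected finite
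\'etale covering $L'\to L$. Let $C\to L$ be any finite Galois covering, and take
$g=x$. Since $P$ is the pushout, $P\to X$ factors through $Y_C$. By $(**)$, the
covering $C$ is trivial on $L'$. Hence $L'$ is a universal covering and
$\pi_1(L)$ is finite.

Conversely, suppose that all boundary leaves have finite fundamental groups. Let
$Z\subseteq X\setminus U$ be a non-empty reduced closed substack, and choose an
integral affine scheme $W$, smooth over $Z$. The geometric generic fiber of
$W\times_XX'\to W$ has a finite universal covering. After replacing $W$ with an
integral affine \'etale $W$-scheme, this covering extends to a torsor $C$ on
$W\times_XX'$. After shrinking $W$, all geometric fibers of $C\to W$ are simply
connected (Lemma~\ref{L:generic}). The image of $W$ is open in $Z$.

By noetherian induction, we find finitely many such pairs $(W_i,C_i)$ whose
images cover $X\setminus U$. Let $Y$ be the fiber product of the $Y_{C_i}$ over
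$X$, and let $P=Y^c$. By Lemmas~\ref{L:fibers} and~\ref{L:finite}, a boundary
fiber of $P$ is a connected finite \'etale covering of a leaf. By $(**)$ it
trivializes the universal covering of that leaf, so it is simply connected.
Thus $P$ is the pushout by Proposition~\ref{P:universal}\ref{U:equiv}.
\end{proof}

\begin{example}
Work over an algebraically closed field of characteristic zero. Let a connected
affine algebraic group $G$ act on a normal variety $X'$. Let $U'\subsetneq X'$
be an invariant big open subset and put $U=[U'/G]$. Then $[X'/G]$ is a connected
extension whose boundary fibers are copies of $G$. It is therefore the pushout
among stacks with separated diagonal.

A pushout among all algebraic stacks exists if and only if $\pi_1(G)$ is finite,
that is, if and only if $G$ has no non-trivial characters. For
$G=\mathrm{SL}_n$ it is $[X'/G]$, and for $G=\mathrm{GL}_n$ there is none.
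\end{example}

Finally we show that a divisor in the boundary prevents the existence of a
pushout. The hypothesis on differentials below holds, for instance, if $U$ is
Deligne--Mumford and $f_U$ is smooth of positive relative dimension.

\begin{proposition}\label{P:divisor}
Let $X'$ be an integral quasi-projective scheme over a field $k$. Let $U'$ be a
non-empty open subset whose complement contains a non-empty effective Cartier
divisor $D$. Let $f_U\colon U'\to U$ be a $k$-morphism to an algebraic stack
such that $\Omega_{U'/k}\to\Omega_{U'/U}$ is non-zero at the generic point. Then
$U\leftarrow U'\to X'$ has no pushout, either among all algebraic stacks or
among those with separated diagonal.
\end{proposition}
\begin{proof}
Embed $X'$ in $\mathbb{P}^r$, and let $\mathcal{E}_n$ be the kernel of
$\sO_{X'}^{r+1}\to\sO(1)|_{nD}$. It is a vector bundle, trivialized over $U'$.
Together with the trivial bundle on $U$, it defines a morphism from the diagram
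to $\B\mathrm{GL}_{r+1}$. If a pushout $P$ exists, then $\mathcal{E}_n$ descends
to $P$. It thus carries a connection with values in the coherent sheaf
$\Omega_{X'/P}$, and this induces the trivial connection relative to $U'\to U$.

Let $z\in D$, let $\pi$ be a local equation of $D$, and let $x_1,\dots,x_r$ be
standard affine coordinates around $z$. Let $M$ be the image of
$\Omega_{X'/P,z}$ in the generic stalk of $\Omega_{U'/U}$. It is a finite
$\sO_{X',z}$-module. Near $z$, the bundle $\mathcal{E}_n$ has the basis
$\pi^ne_0$, $e_i-x_ie_0$, and
\[
d(e_i-x_ie_0)=-\pi^ne_0\otimes\pi^{-n}dx_i.
\]
Hence $dx_i\in\bigcap_n\pi^nM=0$ for all $i$, contrary to the hypothesis.
\end{proof}

\appendix

\section{Three lemmas on smooth morphisms}\label{A:lemmas}

The facts in this appendix are standard for schemes. We record them in the
generality used above. A stack that is smooth over an algebraically closed field
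is covered by irreducible open substacks, so it is irreducible if it is
connected.

\begin{lemma}\label{L:pi0}
A smooth morphism of algebraic stacks $V\to X$ factors as
$V\to\pi_0(V/X)\to X$, where the first morphism is smooth and surjective with
irreducible geometric fibers, and the second is representable and \'etale. The
factorization commutes with base change. Every $X$-morphism from $V$ to a
representable \'etale $X$-stack factors uniquely through $\pi_0(V/X)$.
\end{lemma}
\begin{proof}
For finitely presented morphisms, see~\cite[Thm.~2.5.2]{Rom}. In general, we may
assume by descent that $X$ is affine. Choose smooth covers $T_0\to V$ and
$T_1\to T_0\times_VT_0$ by disjoint unions of affine schemes. Let $\pi_0(V/X)$
be the coequalizer of $\pi_0(T_1/X)\rightrightarrows\pi_0(T_0/X)$ in \'etale
sheaves on $X$. Its stalks are the sets of components of the geometric fibers of
$V$, and it inherits the other properties.
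\end{proof}

\begin{lemma}\label{L:finite}
Let $L$ be a smooth stack of finite presentation over an algebraically closed
field. If $C\to L$ is a non-empty connected torsor under a discrete group
$\Gamma$, then $\Gamma$ is finite.
\end{lemma}
\begin{proof}
Let $T\to L$ be smooth, with $T$ a non-empty connected affine scheme. As $T$ is
normal, the components of $C\times_LT$ are finite over
$T$~\cite[X, Cor.~5.14]{SGA3}. Replacing $T$ with one of them, we may assume
that $T$ lifts to $C$. Since $C$ is irreducible, all parts of the decomposition
\[
T\times_LT=\coprod_{\gamma\in\Gamma}T\times_C\gamma T
\]
are non-empty. The left side is quasi-compact, so $\Gamma$ is finite.
\end{proof}

\begin{lemma}\label{L:generic}
Let $W$ be an integral excellent affine $\Q$-scheme and let $C\to W$ be a smooth
stack of finite presentation. If the geometric generic fiber is simply
connected, then so are all geometric fibers over a dense open subset of $W$.
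\end{lemma}
\begin{proof}
Choose a $2$-truncated smooth hypercovering of $C$ by affine schemes $C_0$,
$C_1$, $C_2$. Apply resolution of singularities to their generic fibers and
shrink $W$. We may then assume that $W$ is regular and that each $C_i$ is the
complement of a relative normal crossings divisor in a smooth proper
$W$-scheme.

Let $\wt W$ be the strict localization at a geometric point $w$, and let $\eta$
be a geometric generic point of $\wt W$. By~\cite[XIII, 2.9--2.10]{SGA1},
restricting finite \'etale coverings of $C_i\times_W\wt W$ to $C_{i,w}$ or to
$C_{i,\eta}$ is an equivalence. By descent the same holds for $C$. So $C_w$ and
$C_\eta$ have equivalent categories of finite \'etale coverings.
\end{proof}

\end{document}
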